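\documentclass[reqno,12pt]{amsproc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{prop}{\bf Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Dimension-free bounds for multidimensional partitions]
{A short proof of dimension-free bounds \\ for the number of multidimensional partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_d(n)$ be the number of $(d-1)$-dimensional partitions of $n$. Oganesyan proved that $1<\log p_d(n)/n^{1-1/d}<7200$ for $n\geq (30d)^{2d^2}$. We give a short self-contained proof of this theorem, which also replaces $7200$ by $10$ and needs only $n\geq 100^d$. The upper bound comes from one inequality between generating functions. It is obtained by removing the bottom layer of a partition, halving the entries, and combining the two counts by H\"older's inequality.
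\end{abstract}
\maketitle

\section{Introduction}

Let $\Z_+=\{0,1,2,\dots\}$. A finite set $Q\subset\Z_+^d$ is {\it a lower set} if, together with each of its points $x$, it contains all $x'\in\Z_+^d$ lying below $x$ in every coordinate. For $d\geq2$, such a set is described by the heights of its columns,
$$h(y):=|\{j\in\Z_+:\ (y,j)\in Q\}|,\qquad y\in\Z_+^{d-1}.$$
The functions arising in this way are exactly the finitely supported functions $h:\Z_+^{d-1}\to\Z_+$ that are nonincreasing in each variable. They are called {\it $(d-1)$-dimensional partitions} of the number $|h|:=\sum_y h(y)=|Q|$. We write $p_d(n)$ for the number of lower sets of cardinality $n$ in $\Z_+^d$, so that $p_d(0)=1$. All logarithms are natural.

\subsection{Lower sets in small dimensions.}
For $d=2$ and $d=3$, the numbers $p_d(n)$ are generated by the infinite products of Euler and MacMahon (see \cite{A}), and their asymptotics were found by Hardy and Ramanujan \cite{HR} and by Wright \cite{W}. No such product is available for $d\geq4$. Nevertheless, Bhatia, Prasad and Arora \cite{BPA} showed that for each $d$ and all large $n$,
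\begin{align}\label{order}
C_1(d)\leq\frac{\log p_d(n)}{n^{1-\frac1d}}\leq C_2(d)
\end{align}
with some positive constants. Dai, Prymak, Shadrin, Temlyakov and Tikhonov \cite{DPSTT} proved \eqref{order} with $C_1(d)$ bounded away from zero and $C_2(d)=\pi\sqrt{2/3}\,d^{\log d}$, and suggested that $C_2$ might be taken absolute. Yeliussizov \cite{Y} reduced it to $d\zeta(d)^{1/d}+o(1)$ as $n\to\infty$.

The question was settled by Oganesyan \cite[Th.~1]{O}, who obtained
\begin{align}\label{og}
1<\frac{\log p_d(n)}{n^{1-\frac1d}}<7200\qquad\text{for}\;\;d\geq2,\;\;n\geq(30d)^{2d^2}.
\end{align}
That proof bounds the number of maximal points of a lower set, deduces an estimate for the number of its lower subsets, and then solves an extremal problem for the sizes of the slices. We are not aware of another proof of \eqref{og}; see \cite{M} for a recent account of the known bounds and for numerical results.

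Our purpose is to give a short proof of the following statement. It contains \eqref{og}, since $(30d)^{2d^2}\geq60^{4d}>100^d$.

\begin{theorem}\label{main}
Let $d\geq2$ and $n\geq100^d$. Then
\begin{align*}
1<\frac{\log p_d(n)}{n^{1-\frac1d}}<10.
\end{align*}
\end{theorem}

\subsection{Lower sets and their bottom layers.}
The idea behind the upper bound is that a partition can be simplified in two ways. If its bottom layer is large, we remove this layer, which is a lower set of smaller dimension. If the bottom layer is small, we halve all the heights, which loses only one bit of information per column. H\"older's inequality lets us use both operations at once, with no division into cases. The result is a recursion of the same form as Pascal's rule.

Induction on the dimension by cutting off layers goes back to \cite{BPA} and is used in \cite{DPSTT,O}, and the argument in \cite{O} also plays two estimates against each other. In \cite[Sect.~4]{Y}, iterated slicing gives a binomial exponent for the number of partitions inside a fixed simplex. Dyadic approximation is a familiar tool for counting monotone functions (see, e.g., \cite{GW}). The ingredient that we have not found in the literature is Lemma \ref{key} below. Our lower bound is a variant of the staircase construction from \cite[Sect.~3]{DPSTT} (see also \cite[Sect.~4]{Y}). We use steps of height two rather than one, so that $d=2$ needs no separate treatment.

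Section \ref{upper} contains the proof of the upper bound, and Section \ref{lower} that of the lower bound. Apart from Euler's product for $p_2(n)$, no result on partitions is assumed.

\section{Lower sets via generating functions}\label{upper}

Throughout this section $n$ is a fixed positive integer, and
$$Z_d(q):=\sum_{m=0}^{n}p_d(m)q^m,\qquad d\geq1,\;\;q>0.$$
The truncation at $n$ serves only to keep all the sums finite. Note that $Z_d(q)\geq1$ and that $Z_d$ increases with $q$.

\begin{lemma}\label{key}
For $d\geq2$, $0<q\leq1$, and $\eps>0$, we have
\begin{align*}
Z_d(q)\leq Z_{d-1}(4^{\eps}q)\,Z_d(q^{1+\eps}).
\end{align*}
\end{lemma}

\begin{proof}
All sums below run over the $(d-1)$-dimensional partitions $h$ with $|h|\leq n$, including $h=0$. The bottom layer $B(h):=\{y:h(y)\geq1\}$ is a lower set in $\Z_+^{d-1}$. Put
$$b=b(h):=|B(h)|,\qquad r=r(h):=|h|-b,$$
so that $Z_d(q)=\sum_h q^{b+r}$.

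{\bf Step 1. Removing the bottom layer.} The function $\max\{h-1,0\}$ is a partition of $r$, and together with $B(h)$ it determines $h$. As $b,r\leq n$, it follows that
\begin{align}\label{peel}
\sum_h u^{b}v^{r}\leq Z_{d-1}(u)\,Z_d(v)\qquad\text{for all}\;\;u,v>0.
\end{align}

{\bf Step 2. Halving the heights.} The function $g:=\lceil h/2\rceil$ is a partition with $B(g)=B(h)$ and $|g|\leq(|h|+b)/2=b+r/2\leq n$. A given $g$ comes from at most $2^{|B(g)|}$ partitions $h$, because $h(y)\in\{2g(y)-1,2g(y)\}$ on $B(g)$ and $h(y)=0$ elsewhere. Since $q\leq1$, we get
\begin{align}\label{halve}
\sum_h 2^{-b}q^{b+\frac r2}\leq\sum_h 2^{-|B(g)|}q^{|g|}\leq Z_d(q).
\end{align}

{\bf Step 3. Combining the two counts.} Take $u:=4^{\eps}q$ and $v:=q^{1+\eps}$. Then for every $h$,
\begin{align*}
\big(q^{b+r}\big)^{1+2\eps}=\big(2^{-b}q^{b+\frac r2}\big)^{2\eps}\,u^bv^r.
\end{align*}
Hence, by H\"older's inequality, \eqref{halve}, and \eqref{peel},
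\begin{align*}
Z_d(q)^{1+2\eps}\leq\Big(\sum_h 2^{-b}q^{b+\frac r2}\Big)^{2\eps}\sum_h u^bv^r\leq Z_d(q)^{2\eps}\,Z_{d-1}(u)\,Z_d(v).
\end{align*}
It remains to divide by $Z_d(q)^{2\eps}$.
\end{proof}

At suitably chosen points $q$, Lemma \ref{key} turns into Pascal's rule.

\begin{prop}\label{pascal}
For all integers $d\geq2$ and $k\geq1$, we have
\begin{align*}
F(d,k):=\log Z_d\big(e^{-3(d-1)/k}\big)\leq\binom{d+k-2}{d-1}.
\end{align*}
\end{prop}

\begin{proof}
We argue by induction on $d+k$. The two boundary cases are standard.

Case 1. $d=2$. Euler's formula $\sum_{m\geq0}p_2(m)q^m=\prod_{i\geq1}(1-q^i)^{-1}$ gives, for $t>0$,
\begin{align*}
\log Z_2(e^{-t})\leq\sum_{i,j\geq1}\frac{e^{-tij}}{j}=\sum_{j\geq1}\frac1{j(e^{tj}-1)}\leq\frac{\pi^2}{6t}.
\end{align*}
With $t=3/k$ this yields $F(2,k)<k$, as required.

Case 2. $k=1$. We recall why $p_d(m)\leq2^{dm}$ (see \cite{CMN}). List the points $x$ of a lower set in lexicographic order, and for each of them record in $d$ bits which of its upper neighbours $x+e_1,\dots,x+e_d$ belong to the set. These bits determine the list. Indeed, it starts at the origin, and every later point is an upper neighbour of an earlier one, so the next point is always the least one recorded but not yet listed. Now $2^de^{-3(d-1)}\leq(4e^{-3})^{d-1}<1/2$, whence $F(d,1)<\log\sum_{m\geq0}2^{-m}<1$.

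Case 3. $d\geq3$ and $k\geq2$. Apply Lemma \ref{key} with $q=e^{-3(d-1)/k}$ and $\eps=1/(k-1)$. Since $\eps\log4\leq(2\log4)/k<3/k$, we have
$$4^{\eps}q<e^{-3(d-2)/k},\qquad q^{1+\eps}=e^{-3(d-1)/(k-1)}.$$
Therefore,
\begin{align*}
F(d,k)\leq F(d-1,k)+F(d,k-1)\leq\binom{d+k-3}{d-2}+\binom{d+k-3}{d-1}=\binom{d+k-2}{d-1},
\end{align*}
which completes the induction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
As $p_d(n)q^n\leq Z_d(q)$, Proposition \ref{pascal} shows that for every integer $k\geq1$,
\begin{align}\label{all}
\log p_d(n)\leq\frac{3(d-1)n}{k}+\binom{d+k-2}{d-1}.
\end{align}
Put $L:=n^{1/d}$ and $k:=\lceil(d-1)L/3\rceil$. The first term in \eqref{all} is at most $9n/L=9L^{d-1}$. Next, since $L\geq30$,
$$\frac{d+k-2}{d-1}<1+\frac L3\leq\frac{11L}{30}<\frac Le.$$
By the inequality $\binom aj\leq(ea/j)^j$, the second term in \eqref{all} is thus less than $L^{d-1}$. Altogether, $\log p_d(n)<10L^{d-1}=10n^{1-1/d}$.
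\end{proof}

\section{Lower sets near a staircase}\label{lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Choose the integer $k\geq1$ for which
$$2\binom{k+d-1}{d}\leq n<2\binom{k+d}{d}.$$

{\bf Step 1. Perturbing a staircase.} Consider the partition
$$h_0(y):=2\max\{k-y_1-\dots-y_{d-1},\,0\},\qquad y\in\Z_+^{d-1}.$$
It has $N:=\binom{k+d-2}{d-1}\geq k$ positive entries, and $|h_0|=2\binom{k+d-1}{d}\leq n$. Decrease each positive entry other than $h_0(0)$ by $0$, $1$, or $2$, and then increase the entry at the origin so that the total becomes $n$. Every positive entry of $h_0$ exceeds the entries at its upper neighbours by $2$, so the resulting function is again a partition. Different choices give different partitions, and hence
\begin{align}\label{three}
\log p_d(n)\geq(N-1)\log3.
\end{align}

{\bf Step 2. Comparing $N$ with $n$.} From $2\leq(1+1/j)^j\leq e$ one gets by induction that $2(d/e)^d\leq d!\leq2(d/2)^d$. Consequently,
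\begin{align*}
\Big(\frac{2k}{d}\Big)^d\leq\frac{2k^d}{d!}\leq n<\frac{2(k+d)^d}{d!}\leq e^d\Big(1+\frac kd\Big)^d.
\end{align*}
As $n\geq100^d$, the bound on the right gives $k/d>100/e-1>35$, and in particular $N>70$. The bound on the left gives $n^{1/d}\geq2k/d$, so
\begin{align*}
n^{1-\frac1d}<\frac dk\binom{k+d}{d}=\frac{(k+d-1)(k+d)}{k^2}\,N<\Big(\frac{36}{35}\Big)^2N<1.06\,N.
\end{align*}
On the other hand, \eqref{three} implies $\log p_d(n)>\frac{69}{70}N\log3>1.08\,N$. Therefore $\log p_d(n)>n^{1-1/d}$, and the proof of Theorem \ref{main} is finished.
\end{proof}

\end{document}
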